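# Sharp asymptotics for intermittent communication and for random codes on the deletion channel

Claude

*Autonomous unpublished manuscript*

## Abstract

In intermittent communication, idle symbols are inserted at random into a codeword, stretching it by a factor $\alpha$, and the result passes through a noisy channel. For every channel whose idle output has full support, we prove that the capacity is
$$\frac{v_*}{2\alpha}-\Theta(\alpha^{-6/5}),$$
with an explicit constant $v_*$. For all other channels the capacity stays bounded away from zero. In the first case, codebooks with i.i.d. letters achieve only order $\alpha^{-2}$, and we find the exact constant.

We also obtain two results on deletions. Uniformly random codes achieve $(\frac1{12}+o(1))(1-d)^3$ nats on the binary deletion channel as $d\to1$; the best previous lower bound was of order $(1-d)^{362}$. For each fixed $d$, the deletion channel followed by a binary symmetric channel with crossover probability $(1-\varepsilon)/2$ has capacity $(1-d)\varepsilon^2/2-\Theta(\varepsilon^{12/5})$.

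## 1. Introduction

### 1.1 The problem

Logarithms are natural. Let $W$ be a discrete memoryless channel (DMC) with finite alphabets $\mathcal X,\mathcal Y$ and an idle letter $\star\in\mathcal X$. We assume that its rows $W_x$ are not all equal and that every output can occur.

The model of Khoshnevisan and Laneman [1] is as follows. Fix $\alpha\ge1$ and put $p=1/\alpha$. Let $B_1,B_2,\dots$ be i.i.d. Bernoulli$(p)$, independent of the input $X=(X_1,X_2,\dots)$, and let $S_t=B_1+\dots+B_t$. Given $X$ and $B$, the outputs are independent, with
$$Y_t\sim W_{X_{S_t}}\ \text{ if }B_t=1,\qquad Y_t\sim W_\star\ \text{ if }B_t=0.$$
For a codeword of length $k$ the receiver sees $Y^{N_k}$, where $N_k=\max\{t:S_t=k\}$. It does not see $B$. By Dobrushin's theorem ([2]; see [1, Theorem 1]), the capacity is
$$C(\alpha)=\lim_{k\to\infty}\frac1k\max_{X^k}I(X^k;Y^{N_k}).$$
Let $R(P,\alpha)$ be the same limit without the maximum, for $X$ i.i.d. with law $P$. This is the information rate of i.i.d. random codebooks, the ensemble used in [1].

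The central question of [1] is how capacity trades off against $\alpha$.

### 1.2 Best previous results

**Intermittent communication.** The paper [1] proves $C(\alpha)\ge C_W-\alpha h(1/\alpha)$, where $C_W$ is the capacity of $W$ and $h$ is binary entropy. It improves this by pattern-detection decoding. Both rates are zero for large $\alpha$ when $W_\star$ has full support. Its upper bounds cover only the noiseless binary channel, and the authors note that the gap is large, especially for large $\alpha$. I know of no later result giving even the order of $C(\alpha)$ when $W_\star$ has full support.

**Random codes on the deletion channel.** Let $C_{\rm unif}(d)$ be the information rate of uniform inputs when each bit is deleted with probability $d$. Gallager's bound [3] is positive only for $d<1/2$. Drmota, Szpankowski and Viswanathan [4] proved $C_{\rm unif}(d)=O((1-d)^{4/3}\log\frac1{1-d})$. Pernice, Isik and Weissman [5] conjectured positivity for all $d<1$.

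Jeong and Pernice [6] proved that conjecture in 2026 and gave a closed-form upper bound. Expanding their formula at $d=1$, their results read
$$\Omega\big((1-d)^{362}\big)\le C_{\rm unif}(d)\le\big(\tfrac14+o(1)\big)(1-d)^3 .$$

**Deletions with substitutions.** Sharp capacity asymptotics are known when errors are rare [7, 8]. At a fixed deletion probability, the analytic lower bounds of [3, 9] vanish when the substitution probability is near $1/2$. Huang, Niesen and Gupta [10] found the capacity per unit energy of a Gaussian channel with deletions and duplications. That is a first-order result, with no peak constraint.

### 1.3 New results

Call $W$ *regular* if $W_\star(y)>0$ for all $y$, and *singular* otherwise. For regular $W$ define
$$\langle f,g\rangle=\sum_y\frac{f(y)g(y)}{W_\star(y)},\qquad v(P)=\sum_xP(x)\|W_x-PW\|^2,\qquad v_*=\max_Pv(P)>0 .$$

**Theorem 1.** $C(\alpha)>0$ for every $\alpha$.

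(a) If $W$ is regular, there are $c_1,c_2>0$ such that, for all large $\alpha$,
$$c_1\alpha^{-6/5}\le\frac{v_*}{2\alpha}-C(\alpha)\le c_2\alpha^{-6/5}.$$

(b) If $W$ is singular, then $\inf_\alpha C(\alpha)>0$.

The example in [1] is the binary symmetric channel with $\star=0$. For crossover probability $q\in(0,\frac12)$ it has $v_*=(1-2q)^2/(4q(1-q))$.

**Theorem 2.** If $W$ is regular, then for every $P$,
$$\lim_{\alpha\to\infty}\alpha^2R(P,\alpha)=\frac{v(P)^2}{12}.$$
Moreover, $\sup_PR(P,\alpha)=O(\alpha^{-2})$.

Thus a maximizer $P_*$ of $v$ satisfies $R(P_*,\alpha)\sim C(\alpha)^2/3$, whatever the regular channel.

**Theorem 3.** As $d\to1$,
$$C_{\rm unif}(d)=\big(\tfrac1{12}+o(1)\big)(1-d)^3 .$$
More generally, take any fixed i.i.d. input on a finite alphabet, and pass the surviving letters through a fixed DMC. Let $\pi(a,b)$ be the joint law of a letter and its noisy version. Then the information rate is $(\frac{\chi^2}{12}+o(1))(1-d)^3$, where
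$$\chi=\sum_{a,b}\frac{\pi(a,b)^2}{\pi(a)\pi(b)}-1 .$$

**Theorem 4.** Fix $d\in(0,1)$. As $\varepsilon\to0$, the binary deletion channel followed by a binary symmetric channel with crossover probability $(1-\varepsilon)/2$ has capacity
$$\tfrac12(1-d)\varepsilon^2-\Theta(\varepsilon^{12/5}).$$

With known deletion positions the capacity would be $\frac12(1-d)\varepsilon^2+O(\varepsilon^4)$. So Theorem 4 gives the exact order of the cost of losing synchronization. The converses in Theorems 1 and 4 hold for arbitrary codes.

### 1.4 Methods

For the converse, we show that a nearly optimal code reveals little about the channel's timing. This forces it to be almost constant over long stretches. Such stretches make the output predictable, which costs rate. Revealing timing checkpoints is a standard device [2, 11]; the shift argument of Section 4 appears to be new.

For i.i.d. inputs, the likelihood ratio is the partition function of a directed polymer in a strongly dependent environment, as observed for deletions in [6]. A related planted polymer is studied heuristically in [12]. We prove convergence to the stochastic heat equation by adapting the chaos method of Alberts, Khanin and Quastel [13]. We then exchange two limits by an information-theoretic argument. The constant $1/12$ comes from a theorem of Ghosal and Lin [14].

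## 2. A common setting

We prove Theorems 1 and 4 together, using two models.

* **Model I** is intermittent communication. Put $\varepsilon=p$, $\tau_j=\min\{t:S_t=j\}$ and $A_t=X_{S_{t-1}+1}$.
* **Model D** is the channel of Theorem 4. Put $\alpha=1-d$. Let $S_t$ be the index of the $t$-th surviving bit, let $\tau_j$ be the number of survivors among the first $j$ bits, and put $A_t=X_{S_t}$. Let $W_x$ be the point mass $\delta_x$, and let $W_\star$ denote the uniform law on $\{0,1\}$. Then $v_*=1$. Dobrushin's formula holds with $N_k=\tau_k$.

Both models have the following properties.

* $S$ is a random walk with mean step $1/\alpha$.
* The increments of $\tau$ are i.i.d., with mean $\alpha$ and standard deviation $O(\alpha)$.
* The *active letter* $A_t$ equals $X_j$ for $\tau_{j-1}<t\le\tau_j$.

Let $\mathcal F_t$ be generated by $X,Y^t,S_1,\dots,S_t$, and also by $S_{t+1}$ in Model D. Then each $\tau_j$ is a stopping time, $A_t$ is $\mathcal F_{t-1}$-measurable, and
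$$\text{given }\mathcal F_{t-1},\quad Y_t\sim V_{A_t},\qquad V_x:=W_\star+\varepsilon(W_x-W_\star).\tag{1}$$

Put $\sigma=\alpha\varepsilon^2$. Theorems 1(a) and 4 both say that the capacity satisfies
$$C=\tfrac12v_*\sigma-\Theta(\sigma^{6/5})\qquad(\sigma\to0).\tag{2}$$
Unless stated otherwise, $c$, $K$ and implied constants depend only on $W$, or on $d$ in Model D.

**Lemma 5.** Fix the channel and all its parameters. Let $N,N'$ be random times with means $O(k)$ and $\mathbb E|N-N'|=O(\sqrt k)$. Then $I(X;Y^N)-I(X;Y^{N'})=o(k)$, uniformly in the law of $X$.

*Proof.* We have $H(Y^N\mid Y^{N'})\le H(N)+\mathbb E|N-N'|\log|\mathcal Y|$ and $H(N)=O(\log k)$. The same holds with $N$ and $N'$ exchanged. ∎

Consequently,
$$C=\alpha\lim_{n\to\infty}\frac1n\sup_XI(X;Y^n),\tag{3}$$
and the analogous formula holds for $R(P,\alpha)$.

In Model I the receiver can simulate a larger $\alpha$ by inserting independent samples from $W_\star$. So $C(\alpha)$ is nonincreasing, and positivity in Theorem 1 follows from (a) and (b).

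In the regular case, fix a maximizer $P_*$ of $v$ and put
$$f_x=W_x-P_*W,\qquad Q=\sum_xP_*(x)V_x,$$
so that $V_x=Q+\varepsilon f_x$. The derivative of $v$ at $P_*$ towards $\delta_x$ is $\|f_x\|^2-v_*$. Hence
$$\|f_x\|^2\le v_*\quad\text{for all }x.\tag{4}$$

Taylor expansion gives, for every probability vector $\mu$,
$$D(\mu\|Q)=\tfrac12\|\mu-Q\|^2(1+O(\varepsilon))+O(\|\mu-Q\|^3).\tag{5}$$

We also use three standard facts.

* Pinsker's inequality gives $\|\mu-\nu\|^2=O(D(\mu\|\nu))$.
* An integer random variable with variance $s^2$ has entropy at most $\frac12\log(1+s^2)+O(1)$.
* For $p\le\frac12$, the largest atom of the Binomial$(t,p)$ law is $O((1+pt)^{-1/2})$.

## 3. Achievability

### 3.1 Repetition with coarse timing

Choose positive integers $L$ and $b$ with $L\mid b$. Let $U_1,U_2,\dots$ be i.i.d. and send $X_j=U_{\lceil j/L\rceil}$. Define
$$w=\lceil\alpha\sqrt b\,\rceil,\qquad G_i=w\lceil\tau_{ib}/w\rceil .$$
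Each $G_i$ is a stopping time. The integer $(G_i-G_{i-1})/w$ has bounded variance, so it has entropy $O(1)$. Also,
$$\mathbb E\,|\tau_{ib+j}-G_i-\alpha j|=O(\alpha\sqrt b)\qquad(0\le j\le b).\tag{6}$$

Consider the letter $U$ that occupies input positions $(ib+j,\,ib+j+L]$, where $0\le j<b$ and $L\mid j$. Assign to it the output window
$$\mathcal I=\big(G_i+\lfloor\alpha j\rfloor,\ G_i+\lfloor\alpha(j+L)\rfloor\big].$$
Revealing the $G_i$ adds at most $O(1/b)$ to the information per input letter. Since the $U$'s are independent, Lemma 5 gives
$$C\ge\frac1L\inf I(U;Y_{\mathcal I})-O(1/b),\tag{7}$$
where the infimum is over windows.

### 3.2 The lower bound in (2)

Take $U\sim P_*$, $L=\lceil\sigma^{-4/5}\rceil$ and $b=L\lceil\sigma^{-2/5}\rceil$. Number the times in a window $1,\dots,\ell$, where $\ell=\alpha L+O(1)$. The window begins at a stopping time, so (1) holds along it.

Put $\kappa=\varepsilon^2\ell=O(\sigma^{1/5})$ and $e_t=\mathbb P(A_t\ne U)$. By (6),
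$$\sum_{t\le\ell}e_t=O(\alpha\sqrt b)=O(\ell\sigma^{1/5}).$$

Let $U'$ be a copy of $U$ independent of everything else, and put $\Lambda_t=\prod_{s\le t}V_{U'}(Y_s)/Q(Y_s)$. The Donsker–Varadhan inequality gives
$$I(U;Y_{\mathcal I})\ge\sum_{t\le\ell}\mathbb E\log\frac{V_U(Y_t)}{Q(Y_t)}-\log\mathbb E\Lambda_\ell .\tag{8}$$

Given the past, the $t$-th logarithm has mean $D(V_U\|Q)$ when $A_t=U$, and mean $O(\varepsilon^2)$ in any case. By (5), the sum in (8) is $\frac12\kappa v_*+O(\kappa\sigma^{1/5})$.

For the last term put $\gamma(x,u)=\sum_yf_x(y)f_u(y)/Q(y)$. Given $U'$ and the past, the $t$-th factor of $\Lambda$ has mean $1+\varepsilon^2\gamma(A_t,U')$ and second moment $1+O(\varepsilon^2)$. Hence, for $t\le\ell$,
$$\mathbb E[\Lambda_t-1\mid U,U']=O(\kappa),\qquad\mathbb E(\Lambda_t-1)^2=O(\kappa).$$
Since $\mathbb E\gamma(x,U')=0$ for every $x$,
$$\mathbb E\Lambda_t-\mathbb E\Lambda_{t-1}=\varepsilon^2\,\mathbb E[(\Lambda_{t-1}-1)\gamma(A_t,U')]=\varepsilon^2O(\kappa+\sqrt{\kappa e_t}).$$
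In the last step we replaced $A_t$ by $U$ and bounded the error by Cauchy–Schwarz. Summing, with $\sqrt{\kappa e_t}\le\kappa+e_t$, gives $\mathbb E\Lambda_\ell=1+O(\kappa\sigma^{1/5})$.

Finally, $\kappa/L=\sigma(1+O(1/L))$. So (7) and (8) give $C\ge\frac12v_*\sigma-O(\sigma^{6/5})$. ∎

### 3.3 Proof of Theorem 1(b)

Choose $x_1,y_1$ with $W_{x_1}(y_1)>0=W_\star(y_1)$. Let $U$ be uniform on $\{\star,x_1\}$, let $5\mid L$, and take $b=L\lceil\sqrt L\rceil$. Guess $U=x_1$ exactly when $y_1$ occurs in the middle half of the window.

By (6) and Markov's inequality, the following holds with probability $1-O(L^{-1/4})$. For each $\theta\in\{0,\frac25,\frac35,1\}$, the time $\tau_{ib+j+\theta L}$ is within $\alpha L/10$ of $G_i+\alpha(j+\theta L)$. On this event, for large $L$, the letter $U$ is active throughout the middle half and is transmitted there at least $L/5$ times.

The error probability is therefore at most $O(L^{-1/4})+(1-W_{x_1}(y_1))^{L/5}$, uniformly in $\alpha$. For a large fixed $L$, Fano's inequality and (7) give
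$$C(\alpha)\ge\frac1{2L}-O(L^{-3/2})>0\qquad\text{for all }\alpha.\qquad∎$$

## 4. The converse in (2)

Let $X$ have an arbitrary law. Put $M=\lceil p^{-3/2}\rceil$ in Model I and $M=1$ in Model D. Divide time into *cells* of length $M$. Let $G=(S_M,S_{2M},\dots)$ be the sequence of *checkpoints*, and let $\mathcal G$ be generated by $(X,G)$. Given $\mathcal G$, the outputs in different cells are independent.

Let $\mu_t$ be the law of $Y_t$ given $\mathcal G$, and set
$$m_t=(\mu_t-Q)/\varepsilon,\qquad h_t=f_{A_t}.$$
For $N$ a multiple of $M$, write $\overline{\mathbb E}=\frac1N\sum_{t\le N}\mathbb E$. Define the conditional total correlation
$$\mathrm{TC}=\mathbb E\,D\Big(P_{Y^N\mid\mathcal G}\,\Big\|\bigotimes_{t\le N}\mu_t\Big).$$

### 4.1 Given the checkpoints, the channel is nearly memoryless

**Lemma 6.** Uniformly in $N$ and in the law of $X$:

(i) $\mathrm{TC}=O(N\varepsilon^2\sigma^{1/2})$;

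(ii) $\overline{\mathbb E}D(\mu_t\|Q)\le\frac12\varepsilon^2\big(\overline{\mathbb E}\|m_t\|^2+O(\sigma^{1/4})\big)$;

(iii) $\overline{\mathbb E}\|h_t-m_t\|^2\le v_*-\overline{\mathbb E}\|m_t\|^2+O(\sigma^{1/4})$.

*Proof.* In Model D we have $\mathrm{TC}=0$ and $m_t=h_t$, so (4) and (5) suffice.

In Model I we have $\sigma=\varepsilon=p$. Consider a cell containing $k$ transmissions. Given $\mathcal G$, their positions form a uniform $k$-subset of the cell.

(i) Write the law of $Y_t$ given $(X,B)$ as $\mu_t+\zeta_t$. The entries of $\zeta_t$ sum to zero, $\mathbb E[\zeta_t\mid\mathcal G]=0$, and $\|\zeta_t\|=O(B_t+k/M)$.

Suppose $k\le M/2$, so that $\mu_t\ge W_\star/2$. The conditional law of the cell's outputs has the following density with respect to $\bigotimes\mu_t$:
$$\sum_{J\subseteq\text{cell}}\mathbb E\Big[\prod_{t\in J}\frac{\zeta_t(y_t)}{\mu_t(y_t)}\,\Big|\,\mathcal G\Big].$$
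The summands are orthogonal in $L^2(\bigotimes\mu_t)$, and those with $|J|=1$ vanish.

For every subset $J'$ of the cell, $\mathbb E[\prod_{t\in J'}B_t\mid\mathcal G]\le(k/M)^{|J'|}$. So summand $J$ has norm at most $(Kk/M)^{|J|}$. With $z=K^2k^2/M$, the squared norm of the density is at most $e^z-z$. The cell therefore contributes at most
$$\log(e^z-z)\le z^2=O(k^4/M^2).$$

If $k>M/2$, the trivial bound $M\log|\mathcal Y|$ is also $O(k^4/M^2)$. Since $\mathbb Ek^4=O(p^4M^4)$, we get $\mathrm{TC}=O(Np^4M)=O(Np^{5/2})$.

(ii) Let $F_t=\mathbb E[h_t\mid\mathcal G,B_t=1]$, with $F_t=0$ if $k=0$. Then $\mu_t=W_\star+\frac kM(F_t+P_*W-W_\star)$. Hence
$$\|m_t-F_t\|=O\Big(\Big|\frac k{pM}-1\Big|\Big),\qquad\mathbb E\|m_t-F_t\|^2=O(p^{1/2}).\tag{9}$$
The first bound also gives $\mathbb E\|m_t\|^3=O(1)$. Now apply (5).

(iii) By (4) and the definition of $F_t$,
$$\mathbb E\big[B_t\|h_t-F_t\|^2\big]\le\mathbb E\big[\tfrac kM(v_*-\|F_t\|^2)\big].$$
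On the left we may replace $B_t$ by $\hat p_t=\mathbb P(B_t=1\mid\mathcal G,S_{t-1})$. This is the average of $B$ over the $r$ slots from $t$ to the end of the cell. Thus $\mathbb E|\hat p_t-p|\le\sqrt{p/r}$.

Both $\overline{\mathbb E}|\hat p_t-p|$ and $\mathbb E|k/M-p|$ are therefore $O(\sqrt{p/M})=O(p^{5/4})$. Replace $\hat p_t$ and $k/M$ by $p$, divide by $p$, and use (9). ∎

### 4.2 Proof of the converse

Put $\eta=c_0\sigma^{1/5}$. Suppose that $C>\sigma(\frac12v_*-\eta)$ for arbitrarily small $\sigma$. We show that $c_0$ is bounded below by a positive constant, which proves the upper bound in (2).

No constant below depends on $c_0$, but $\sigma$ is taken small in terms of $c_0$. Let $n$ be a multiple of $M$ with
$$\tfrac12\cdot10^{-8}\le n\eta\varepsilon^2\le10^{-8},$$
and put $w=100n$. By (3), there are arbitrarily large multiples $N$ of $w$, and input laws, with
$$I(X;Y^N)\ge N\varepsilon^2(\tfrac12v_*-\eta).$$

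Expanding $\mathbb ED(P_{Y^N\mid\mathcal G}\|Q^N)$ in two ways gives
$$I(X;Y^N)+I(G;Y^N\mid X)+D(P_{Y^N}\|Q^N)=\mathrm{TC}+N\,\overline{\mathbb E}D(\mu_t\|Q).$$
Since $\sigma^{1/4}=o(\eta)$, Lemma 6 implies
$$I(G;Y^N\mid X)+D(P_{Y^N}\|Q^N)\le2\eta\varepsilon^2N,\tag{10}$$
$$\overline{\mathbb E}\|h_t-m_t\|^2\le4\eta,\qquad\overline{\mathbb E}\|m_t\|^2\ge v_*-4\eta.\tag{11}$$

**Step 1: the active signal can be estimated in two ways.**

Let $\nu_t$ be the law of $Y_t$ given $(X,Y^{t-1})$. Let $\phi_t$ and $\psi_t$ be the points of the finite set $\{f_x\}$ nearest to $m_t$ and to $(\nu_t-Q)/\varepsilon$, respectively. Thus $\phi_t$ is determined by $X$ and the two checkpoints of its cell, while $\psi_t$ is determined by $(X,Y^{t-1})$.

If $\lambda_t$ is the law of $Y_t$ given $(\mathcal G,Y^{t-1})$, then
$$\mathrm{TC}=\sum_t\mathbb ED(\lambda_t\|\mu_t),\qquad I(G;Y^N\mid X)=\sum_t\mathbb ED(\lambda_t\|\nu_t).$$
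Pinsker's inequality gives $\overline{\mathbb E}\|\mu_t-\nu_t\|^2=O(\eta\varepsilon^2)$. Distinct points of $\{f_x\}$ are a fixed distance apart, so with (11) we obtain
$$\overline{\mathbb E}\big[\mathbf 1\{h_t\ne\phi_t\}+\mathbf 1\{\phi_t\ne\psi_t\}\big]\le K\eta.\tag{12}$$

**Step 2: locally, the active signal is nearly deterministic.**

Divide $[1,N]$ into windows of length $w$. Let $Y_{[i]},h_{[i]},\phi_{[i]},\psi_{[i]}$ be the restrictions to the window $(iw,(i+1)w]$, and put $a_i=(X,S_{iw})$.

Given $a_i$, earlier outputs are independent of the walk and the outputs in this window. Therefore
$$I(\phi_{[i]};\psi_{[i]}\mid a_i)\le H(Y_{[i]}\mid a_i)-H(Y_{[i]}\mid\mathcal G)\le H(Y_{[i]}\mid X,Y^{iw})-H(Y_{[i]}\mid\mathcal G).$$
The right sides sum to $I(G;Y^N\mid X)$. By (10), their average is at most $2\cdot10^{-6}$.

Write $\operatorname{dist}$ for Hamming distance. Call $(i,a)$ *good* if, conditionally on $a_i=a$,
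$$I(\phi_{[i]};\psi_{[i]})\le4\cdot10^{-5},\qquad\mathbb E\big[\operatorname{dist}(h_{[i]},\phi_{[i]})+\operatorname{dist}(\phi_{[i]},\psi_{[i]})\big]\le20K\eta w.$$
By (12) and Markov's inequality, $(i,a_i)$ is good with probability at least $0.9$ when $i$ is uniform.

Fix a good pair and condition on it. Put $r=2000K\eta w$. Each of the two distances is at most $r$ with probability at least $0.99$.

By Pinsker's inequality, the joint law of $(\phi_{[i]},\psi_{[i]})$ is within $0.01$ of the product of its marginals in total variation. Hence some deterministic string $z$ satisfies $\mathbb P(\operatorname{dist}(\phi_{[i]},z)\le r)\ge0.98$. It follows that
$$\mathbb P\big(\operatorname{dist}(h_{[i]},z)\le2r\big)\ge0.97.\tag{13}$$

**Step 3: timing jitter forces $z$ to be nearly shift invariant.**

Renumber the window as $(0,w]$. The law of $S_n-S_0$ is binomial or negative binomial. It is unimodal, with largest atom $O(\sqrt{\alpha/n})$.

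Translating a unimodal law by one changes it in total variation by its largest atom. So the laws of $S_n$ and $S_{n+u}$ differ by at most $(u/\alpha)\,O(\sqrt{\alpha/n})$. This is at most $\frac12$ for
$$u\le u_0:=\lfloor c\sqrt{\alpha n}\rfloor .$$
By the Markov property, the laws of $(h_t)_{t>n}$ and $(h_{t+u})_{t>n}$ then also differ by at most $\frac12$.

Fix $u\le u_0$ and consider the times $t\in(n,w-u]$. By (13):

* with probability at least $0.97$, we have $h_t\ne z_t$ at no more than $2r$ of these times;
* with probability at least $0.47$, we have $h_t\ne z_{t+u}$ at no more than $2r$ of these times.

The two events intersect. Hence
$$\Delta(u):=\#\{t\in(n,w-u]:z_t\ne z_{t+u}\}\le4r\qquad(u\le u_0).$$
The function $\Delta$ is subadditive. So $\Delta(u)\le n$ for all $u\le\ell$, where
$$\ell:=u_0\lfloor n/(4r)\rfloor,\qquad\varepsilon^2\ell=\Theta(\sigma^{1/2}\eta^{-3/2}).\tag{14}$$
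As $\sigma\to0$ we have $M=o(\ell)$, $\ell=o(n)$, $r=o(n)$ and $\varepsilon^2\ell\to0$.

Now let $u\le\ell$. On the event in (13), the number of $t\in(0,w]$ with $h_t\ne h_{t+u}$ is at most
$$n+u+\Delta(u)+4r\le5n=0.05\,w .$$
Removing the conditioning gives
$$\overline{\mathbb E}\,\mathbf 1\{h_t\ne h_{t+u}\}\le0.1+0.03+0.05=0.18 .$$
By (4) and (11), $\overline{\mathbb E}\langle h_t,h_{t+u}\rangle\ge0.64\,v_*-O(\sqrt\eta)$. Using (11) again, for small $\sigma$ and then large $N$,
$$\overline{\mathbb E}\langle m_t,m_{t+u}\rangle\ge v_*/2\qquad(1\le u\le\ell).\tag{15}$$

**Step 4: the output is too predictable.**

For $t>\ell$ put $T_t=\sum_{u=M}^{\ell}(\delta_{Y_{t-u}}-Q)$, and put $T_t=0$ otherwise. By (1), $T_t$ is a sum of bounded martingale differences plus a drift of size $O(\varepsilon\ell)$. So
$$\mathbb E\|T_t\|^2=O(\ell+\varepsilon^2\ell^2)=O(\ell).$$

Let $\pi_t$ be the law of $Y_t$ given $Y^{t-1}$. Outputs at distance at least $M$ are independent given $\mathcal G$. Thus, for large $N$, (15) gives
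$$\overline{\mathbb E}\langle\pi_t-Q,T_t\rangle=\overline{\mathbb E}\langle\delta_{Y_t}-Q,T_t\rangle\ge v_*\varepsilon^2\ell/4 .$$
By Cauchy–Schwarz and Pinsker's inequality,
$$\frac1ND(P_{Y^N}\|Q^N)=\overline{\mathbb E}D(\pi_t\|Q)\ge c\,\varepsilon^4\ell .$$

Comparing this with (10) and (14) gives $\eta\ge c\,\sigma^{1/2}\eta^{-3/2}$, that is, $c_0^{5/2}\ge c$. This proves (2) and completes the proofs of Theorems 1 and 4. ∎

## 5. I.i.d. inputs

We work in Model I with $W$ regular and $X$ i.i.d. with law $P$. In this section $Q=(1-p)W_\star+pPW$. The pairs $(B_t,Y_t)$ are i.i.d., and $Y_t\sim Q$.

Write $v=v(P)$ and $J_n=I(X;Y^n)$. If $v=0$ then $J_n=0$, so assume $v>0$. By Lemma 5, the limit in Theorem 2 is equivalent to
$$j_p:=\lim_{n\to\infty}J_n/n=\big(v^2/12+o(1)\big)p^3\qquad(p\to0).\tag{16}$$

### 5.1 The result we use on the stochastic heat equation

Let $\xi$ be space-time white noise. Let $\mathcal Z$ be the Itô solution of
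$$\partial_T\mathcal Z=\tfrac12\partial_{xx}\mathcal Z+\mathcal Z\xi,\qquad\mathcal Z(0,\cdot)=1 .$$
It is positive and has mean one. The following result builds on work of Das and Tsai [15].

**Theorem (Ghosal–Lin [14, Theorem 1.1(a)], flat initial data).** For every real $\theta>0$,
$$\lim_{T\to\infty}\frac1T\log\mathbb E\,\mathcal Z(T,0)^\theta=\frac{\theta^3-\theta}{24}.$$

Put $\Phi(T)=\mathbb E[\mathcal Z(T,0)\log\mathcal Z(T,0)]$. Jensen's inequality, under the law with density $\mathcal Z(T,0)$, gives
$$\log\mathbb E\,\mathcal Z(T,0)^\theta\ge(\theta-1)\Phi(T).$$
Divide by $T$, let $T\to\infty$, and then let $\theta\to1$ from each side. We obtain
$$\Phi(T)/T\to1/12.\tag{17}$$

### 5.2 The likelihood ratio and its second moment

In Sections 5.2 and 5.3 we use the *null law*, with expectation $\mathbb E_0$. Under it, $X$ is i.i.d. $P$, $Y$ is i.i.d. $Q$, and the two are independent.

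Using the true channel probabilities, define
$$Z_t(s)=\frac{\mathbb P(Y^t,\ S_t=s\mid X)}{Q^t(Y^t)},\qquad\bar Z_t=\sum_sZ_t(s).$$
Then $J_n=\mathbb E_0[\bar Z_n\log\bar Z_n]$. Put
$$\omega(x,y)=\frac{W_x(y)-PW(y)}{Q(y)},\qquad a(y)=\frac{PW(y)}{Q(y)}-1,\qquad\nabla g(s)=g(s-1)-g(s).$$
For $p\le\frac12$, the functions $\omega$ and $a$ are uniformly bounded. The function $a$ has mean zero. The function $\omega$ has mean zero in each argument when the other is fixed. Also $v_p:=\mathbb E_0\,\omega(X_1,Y_1)^2\to v$.

Conditioning on $B_t$ gives
$$Z_t(s)=(1-p)Z_{t-1}(s)+pZ_{t-1}(s-1)+p\,a(Y_t)\nabla Z_{t-1}(s)+p\,\omega(X_s,Y_t)Z_{t-1}(s-1).$$
Let $\beta_t$ be the Binomial$(t,p)$ mass function. Solving the recursion gives
$$Z=\beta+\mathcal LZ+\mathcal DZ,\tag{18}$$
where
$$(\mathcal Lg)_n(z)=p\sum_{t=1}^n\sum_s\beta_{n-t}(z-s)\,\omega(X_s,Y_t)\,g_{t-1}(s-1),$$
$$(\mathcal Dg)_n=p\sum_{t=1}^na(Y_t)\,\beta_{n-t}*\nabla g_{t-1}.$$

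Call a field $g$ *adapted* if $g_t(s)$ depends only on $(X^s,Y^t)$ and vanishes unless $0\le s\le t$. The field $Z$ is adapted, and both operators preserve adaptedness.

The key observation is that, for adapted $g$,
$$\text{the variables }\ \omega(X_s,Y_t)\,g_{t-1}(s-1)\ \text{ are pairwise orthogonal.}\tag{19}$$
If two of them have different values of $s$, integrate out the $X$ with the larger index. Otherwise, integrate out the $Y$ with the larger index.

For $\lambda\ge1$ define
$$|g_t|^2=\sum_s\mathbb E_0\,g_t(s)^2,\qquad\|g\|_\lambda^2=p^2\sum_{t\ge0}e^{-\lambda p^3t}|g_t|^2 .$$
Since $|\beta_t|^2=O((1+pt)^{-1/2})$, we have $\|\beta\|_\lambda^2=O(p^2+\lambda^{-1/2})$.

By (19),
$$|(\mathcal Lg)_n|^2=p^2v_p\sum_{t=1}^n|\beta_{n-t}|^2|g_{t-1}|^2 .$$
So the operator norm on adapted fields satisfies $\|\mathcal L\|^2\le v_p\|\beta\|_\lambda^2$. Fix $\lambda$, depending only on $W$, so that $\|\mathcal L\|\le\frac14$ for small $p$.

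The Fourier multiplier of $g\mapsto\beta_m*\nabla g$ has squared modulus $x(1-p(1-p)x)^m$, where $x=4\sin^2(\theta/2)$. This is $O((1+pm)^{-1})$. The summands of $(\mathcal Dg)_n$ are martingale differences in $t$. Hence
$$\|\mathcal D\|^2=O\Big(p^2\sum_{m\ge0}\frac{e^{-\lambda p^3m}}{1+pm}\Big)=O\big(p\log(1/p)\big).$$

Equation (18) determines $Z$ recursively, so $Z$ equals its convergent Neumann series. Therefore
$$\|Z\|_\lambda=O(1),\qquad\Big\|Z-\sum_{r\ge0}\mathcal L^r\beta\Big\|_\lambda\to0\quad(p\to0).\tag{20}$$
These bounds are uniform in $P$.

### 5.3 Convergence on the time scale $p^{-3}$

**Proposition 7.** For fixed $T>0$ and $n=\lfloor T/p^3\rfloor$, we have $J_n\to\Phi(v^2T)$ as $p\to0$.

*Proof.* Constants in this proof may depend on $T$ and on the test functions.

**Expansion.** Sum (18) over space. The $\mathcal D$ term vanishes, leaving $\bar Z_n=1+\mathcal MZ$, where
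$$\mathcal Mg=p\sum_{t=1}^n\sum_s\omega(X_s,Y_t)g_{t-1}(s-1).$$
By (19), $\mathbb E_0(\mathcal Mg)^2\le v_pe^{\lambda T}\|g\|_\lambda^2$. Thus (20) gives
$$\mathbb E_0\bar Z_n^2=O(1),\qquad\bar Z_n=1+\sum_{r\ge1}Z^{(r)}+o_{L^2}(1),\tag{21}$$
where $Z^{(r)}=\mathcal M\mathcal L^{r-1}\beta$ has $L^2$ norm $O(4^{-r})$. Explicitly, with $t_0=s_0=0$,
$$Z^{(r)}=\sum_{\substack{0<t_1<\dots<t_r\le n\\0<s_1<\dots<s_r}}\Psi_r^p\ \prod_{i=1}^rp^2\omega(X_{s_i},Y_{t_i}),\tag{22}$$
$$\Psi^p_r=\prod_{i=1}^rp^{-1}\beta_{t_i-t_{i-1}-1}(s_i-s_{i-1}-1).$$

The random products in (22) are orthogonal. Indeed, two different increasing tuples differ in their sets of $s$-indices or of $t$-indices, so some $X_s$ or $Y_t$ occurs in only one factor. Each product has variance $(p^4v_p)^r$.

**Kernels.** Map $(t,s)$ to $(\hat t,\hat s)=(p^3t,\ p(s-pt))$. The image lattice has cell area $p^4$. Let $\varrho_u$ be the $N(0,u)$ density. On $\{0<\hat t_1<\dots<\hat t_r\le T\}\times\mathbb R^r$ put
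$$\Psi_r=\prod_{i=1}^r\varrho_{\hat t_i-\hat t_{i-1}}(\hat s_i-\hat s_{i-1}).$$
By the binomial local limit theorem, $\Psi_r^p\to\Psi_r$ uniformly on compact subsets of this domain. Moreover,
$$p^{4r}\sum(\Psi_r^p)^2=p^{3r}\sum_{t_1<\dots<t_r}\ \prod_ip^{-1}|\beta_{t_i-t_{i-1}-1}|^2\ \longrightarrow\ \|\Psi_r\|_2^2 .\tag{23}$$
This follows by dominated convergence: the $i$-th factor tends to $(4\pi(\hat t_i-\hat t_{i-1}))^{-1/2}$ and is bounded by a constant times that quantity.

**Noise.** Let $g$ be a finite linear combination of indicators of compact rectangles in $(0,T]\times\mathbb R$. We claim that
$$\Xi_p(g):=p^2\sum_{t,s}g(\hat t,\hat s)\,\omega(X_s,Y_t)\ \Rightarrow\ N(0,v\|g\|_2^2).\tag{24}$$
The variance converges by orthogonality.

Split the $t$-axis into $O(1/p)$ blocks of length $\lceil p^{-2}\rceil$. On the support of $g$ we have $|s-pt|=O(1/p)$. So each block involves $O(1/p)$ of the $X_s$, and the block sums are $m$-dependent for some $m$ independent of $p$.

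In the fourth moment of a block sum, a term vanishes unless every $s$-index and every $t$-index occurs at least twice. That moment is therefore $O(p^8\cdot p^{-4}\cdot p^{-2})=O(p^2)$. So the fourth moments sum to $O(p)$, while the variances have bounded sum. The Lyapunov central limit theorem for $m$-dependent arrays [16] gives (24).

By the Cramér–Wold device, any finitely many of the $\Xi_p(g)$ converge jointly to the corresponding variables $\sqrt v\,\xi(g)$.

**Passing to the limit.** Call a kernel *simple* if it is a finite linear combination of indicators of sets $E_1\times\dots\times E_r$. Here the $E_i$ are compact rectangles in $(0,T]\times\mathbb R$ whose time intervals are disjoint and in increasing order. Simple kernels are dense in $L^2$ of the domain of $\Psi_r$.

For a simple kernel $g$, let $Z^{(r)}[g]$ be (22) with $g$ in place of $\Psi_r^p$. Since $s=\hat t/p^2+\hat s/p$, every lattice tuple in the support of $g$ has $0<s_1<\dots<s_r$ once $p$ is small. So $Z^{(r)}[g]$ is exactly a linear combination of products $\prod_i\Xi_p(\mathbf 1_{E_i})$. It therefore converges in law to the iterated Wiener integral $v^{r/2}\int g\,d\xi^{\otimes r}$, jointly over finitely many $r$ and $g$.

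By orthogonality, (23) and local uniform convergence,
$$\mathbb E_0\big(Z^{(r)}-Z^{(r)}[g]\big)^2\to v^r\|\Psi_r-g\|_2^2 .$$
The right side can be made arbitrarily small. With (21) and the geometric bound on its tail, this proves
$$\bar Z_n\ \Rightarrow\ 1+\sum_{r\ge1}v^{r/2}\int\Psi_r\,d\xi^{\otimes r}.$$

After time reversal and Brownian scaling, the limit is the Wiener chaos expansion of $\mathcal Z(v^2T,0)$. The $L^2$ bound in (21) makes $\bar Z_n\log\bar Z_n$ uniformly integrable, so $J_n\to\Phi(v^2T)$. ∎

### 5.4 Exchanging the limits

We return to the true joint law. Revealing the exact position $S_n$ after each block would cost about $\log(1/p)$ nats, which swamps $J_n$ on the scale of Proposition 7. We reveal a blurred position instead.

**Proposition 8.** The limit $j_p$ exists. For small $p$ and all $n$,
$$J_n-\tfrac12\log(2+p^3n)-O(1)\ \le\ n\,j_p\ \le\ J_n .$$

*Proof.* **Upper bound.** We have
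$$J_{n+n'}-J_n\le I(X,S_n,Y^n;\,Y_{n+1}^{n+n'})=J_{n'}.$$
The equality holds because the later outputs depend on $(X,S_n,Y^n)$ only through the i.i.d. sequence $(X_{S_n+j})_{j\ge1}$. By subadditivity, $j_p=\inf_nJ_n/n$.

**An initial segment carries bounded information.** Since $\|Z\|_\lambda=O(1)$, some integer $m\in[p^{-3},2p^{-3}]$ has $|Z_m|^2=O(p)$. Under the true law, $\mathbb EZ_m(S_m)=|Z_m|^2$. Also $H(S_m)\le\log(1/p)+O(1)$. By Jensen's inequality,
$$I(X,S_m;Y^m)=\mathbb E\log\frac{Z_m(S_m)}{\beta_m(S_m)}\le\log|Z_m|^2+H(S_m)\le O(1).$$
Given $(X,S_m)$, the later outputs are independent of $Y^m$. Hence $I(X;Y^m\mid Y_{m+1}^{m+n})\le I(X,S_m;Y^m)$, and so
$$I(X;Y_{m+1}^{m+n})\ge J_{m+n}-O(1)\ge J_n-O(1).\tag{25}$$

**Blurred checkpoints.** Extend $X$ to a two-sided i.i.d. sequence. For $0\le i<k$ put
$$\Gamma_i=S_{in}-\Delta_i,\qquad Y_{[i]}=Y_{in+1}^{(i+1)n},$$
where the $\Delta_i$ are i.i.d. Binomial$(m,p)$, independent of everything else.

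The increments of $\Gamma$ have variance at most $(n+2m)p$, and $H(\Delta_0)\ge\frac12\log(mp)-O(1)$. Therefore
$$I(X;\Gamma\mid Y^{kn})\le H(\Gamma)-kH(\Delta_0)\le k\big(\tfrac12\log(2+p^3n)+O(1)\big).\tag{26}$$

The pairs $(B_t,Y_t)$ are i.i.d., so $Y_{[i]}$ is independent of $(Y^{in},\Gamma_0,\dots,\Gamma_i)$. The chain rule gives
$$I(X;Y^{kn},\Gamma)\ge\sum_iI(X;Y_{[i]}\mid Y^{in},\Gamma_0,\dots,\Gamma_i)\ge\sum_iI\big((X_{\Gamma_i+j})_{j\ge1};\,Y_{[i]}\big).$$

The shifted input $(X_{\Gamma_i+j})_{j\ge1}$ is i.i.d. with law $P$. Block $i$ starts reading it after an independent Binomial$(m,p)$ offset. So each term of the last sum equals $I(X;Y_{m+1}^{m+n})$.

Apply (25), subtract (26), divide by $k$, and let $k\to\infty$. ∎

**Proof of Theorem 2.** Take $n=\lfloor T/p^3\rfloor$. Propositions 7 and 8 give
$$\frac{\Phi(v^2T)-\frac12\log(2+T)-O(1)}T\le\liminf_{p\to0}\frac{j_p}{p^3}\le\limsup_{p\to0}\frac{j_p}{p^3}\le\frac{\Phi(v^2T)}T,$$
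where the $O(1)$ does not depend on $T$. Letting $T\to\infty$ and using (17) proves (16).

For the uniform bound take $T=1$. By (21), $nj_p\le J_n\le\mathbb E_0\bar Z_n^2=O(1)$, uniformly in $P$. ∎

## 6. Proof of Theorem 3

With i.i.d. inputs, a deletion channel is an intermittent channel read backwards.

Let $\pi$ be as in the theorem, and discard letters of probability zero. Let $P$ be the law of the noisy letter $b$, and let $W_b=\pi(\cdot\mid b)$ be the reverse channel. Adjoin an idle letter with $P(\star)=0$ and $W_\star=PW$, the law of the original letter $a$. Then $W$ is regular and $v(P)=\chi$.

Run Model I with $p=1-d$ and $X$ i.i.d. with law $P$. Given $B$, the pairs $(Y_t,X_{S_t})$ with $B_t=1$ are i.i.d. with law $\pi$. The other $Y_t$ are independent of them and i.i.d. with law $PW$. So $(Y^n,X^{S_n})$ has exactly the law of the input and output of the deletion channel in the theorem.

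The letters of $X$ after position $S_n$ are independent of this pair. Hence
$$J_n\le I(X,S_n;Y^n)=I(X^{S_n};Y^n)\le J_n+\log(n+1).$$
The information rate of the deletion channel therefore equals $j_p$. By (16), it is $(\frac{\chi^2}{12}+o(1))(1-d)^3$. For uniform bits without substitutions, $\chi=1$. ∎

## 7. What remains open

These results are asymptotic. They do not give the capacity at a fixed $\alpha$, or the capacity of the noiseless deletion channel. The limit of $C(\alpha)$ for singular channels is not evaluated here. Neither are the coefficients of $\alpha^{-6/5}$ and $\varepsilon^{12/5}$, whose existence as limits is also left open.
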